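\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fourier}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inth}{\int_{-1/h}^{1/h}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{A short proof of the Comte--Kappus risk bounds for density deconvolution from repeated measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We revisit the estimation of a density from two noisy measurements per individual, when the error distribution is unknown and possibly skew. Comte and Kappus obtained a non-asymptotic bound on the integrated quadratic risk in this model.

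\noindent We derive their bound from one deterministic inequality and one moment estimate. No moment bounds for random denominators and no truncated moments are needed. The same two facts give a sharper form of their bound for the error density. We also correct the dependence on a monotonicity constant in the original statement.
\end{abstract}

\section{Introduction}
In density deconvolution, one wants to recover the distribution of a random variable $X$ from observations of $X+\eps$, where $\eps$ is an independent error. For a known error distribution, the optimal rates go back to \cite{CH} and \cite{Fan}. If this distribution is estimated from a separate sample, an empirical characteristic function enters the denominator of the estimator. The customary tool is then a moment bound for its truncated reciprocal, due to \cite{N97}.

When no such sample exists, repeated measurements can take its place. The data are
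\[
Y_{j,k}=X_j+\eps_{j,k},\qquad j=1,\dots,n,\quad k=1,2,
\]
with all variables on the right independent. Symmetric errors are treated, for instance, by \cite{DHM}. Without symmetry, identification rests on \cite{Kot}. An explicit estimator was given by \cite{LV}, who assume bounded supports, and an implicit one by \cite{N07}, who proves consistency under very weak conditions.

\cite{CK} regularized the estimator of Li and Vuong. Their main theorem bounds its mean integrated squared error for every sample size, using only finitely many moments. Later work has concerned uniform rates and asymptotic linearity \citep{KO21,KO22,CZ}, or characteristic functions with zeros \citep{CGL}. The last of these papers uses the result of Comte and Kappus as an ingredient. We know of no proof of that result other than the original one.

The original proof takes expectations early. It bounds the moments of the random reciprocal in two regimes, then moments of different orders for three error terms, and then assembles two truncated moment bounds according to which term is largest. Here we take expectations last. We exhibit a nonnegative random variable $W$, with no random denominator in it, such that the estimator $\hat\phi_X$ of the characteristic function of $X$ satisfies
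\begin{equation}\label{eq:key}
|\hat\phi_X(u)-\phi_X(u)|^2\le 400\,|\phi_X(u)|^2\,W+4\,W^p
\end{equation}
for every sample and every $p\ge1$. The two variance terms of the theorem are just the bounds on $\E[W]$ and $\E[W^p]$.

Section 2 recalls the model and the estimators. Section 3 states the risk bounds and compares statements and methods with those of Comte and Kappus. The proofs are in Section 4, that of the main theorem being Section \ref{sec:main}. The Appendix recalls why Rosenthal's inequality holds and shows by an example that the correction of the constant is necessary.

\section{Statistical model and estimators}
Let $X,\eps_1,\eps_2$ be independent, with $\eps_1$ and $\eps_2$ distributed as $\eps$. The data $(Y_{j,1},Y_{j,2})$, $1\le j\le n$, are independent copies of $(Y_1,Y_2)=(X+\eps_1,X+\eps_2)$. We write $\phi_X$, $\phi_\eps$ and $\phi_Y=\phi_X\phi_\eps$ for the characteristic functions of $X$, $\eps$ and $Y_2$. The assumptions are those of \cite{CK}:
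\begin{itemize}
\item[(A1)] The laws of $X$ and $\eps$ have densities $f_X,f_\eps\in L^2(\R)$.
\item[(A2)] Neither $\phi_X$ nor $\phi_\eps$ has a real zero.
\item[(A3)] The errors are centered.
\end{itemize}
We always have $\E[Y_1^2]<\infty$, so that $X$ and $\eps$ have finite variances. By independence and (A3),
\[
a(z):=\E[iY_1e^{izY_2}]=\phi_X'(z)\phi_\eps(z).
\]
Hence $a/\phi_Y=\phi_X'/\phi_X$, which gives the formula used by Li and Vuong,
\begin{equation}\label{eq:kot}
\phi_X(u)=\exp\int_0^u\frac{a(z)}{\phi_Y(z)}\dd z .
\end{equation}
Numerator and denominator are estimated by
\[
\hat a(z)=\frac1n\sum_{j=1}^n iY_{j,1}e^{izY_{j,2}},\qquad
\hat\phi_Y(z)=\frac1n\sum_{j=1}^n e^{izY_{j,2}} .
\]
Two maps of the complex plane serve as regularizations. The first is the projection $\Pi(w)=w/\max\{1,|w|\}$ onto the closed unit disc, which is $1$-Lipschitz. The second is $T(w)=w/\min\{\sqrt n|w|,1\}$, with $T(0)=n^{-1/2}$. It satisfies
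\begin{equation}\label{eq:T}
|T(w)|=\max\{|w|,n^{-1/2}\},\qquad |T(w)-w|=(n^{-1/2}-|w|)_+ .
\end{equation}
The estimators of Comte and Kappus are defined successively by
\[
\tilde\phi_Y=T(\hat\phi_Y),\qquad
\hat\phi_X(u)=\Pi\Big(\exp\int_0^u\frac{\hat a(z)}{\tilde\phi_Y(z)}\dd z\Big),\qquad
\tilde\phi_X=T(\hat\phi_X),\qquad
\hat\phi_\eps=\frac{\hat\phi_Y}{\tilde\phi_X}.
\]
Let $K$ be a kernel whose Fourier transform satisfies $|\Fourier K|\le 1_{[-1,1]}$, for example the sinc kernel. For $h>0$, put $K_h=h^{-1}K(\cdot/h)$ and
\[
\hat f_{X,h}(x)=\frac1{2\pi}\int e^{-iux}\,\hat\phi_X(u)\,\Fourier K(hu)\dd u .
\]
The estimator $\hat f_{\eps,h}$ is obtained from $\hat\phi_\eps$ in the same way.

\section{Risk bounds and rates of convergence}
\subsection{Non-asymptotic risk bounds}
The bounds are expressed through
\[
V_S(u)=\frac1n\int_0^{|u|}\frac{\dd z}{|\phi_S(z)|^2}\quad(S=X,\eps,Y),\qquad
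\Lambda(u)=\int_0^{|u|}\Big|\frac{\phi_X'(z)}{\phi_X(z)}\Big|^2\dd z,
\]
the constant $A=\|\phi_X''\phi_\eps\|_{L^1}+\E[\eps^2]\,\|\phi_X\phi_\eps\|_{L^1}$, and, for $p\ge1$,
\[
G_p(u)=A^p+\Lambda(u)^p+1_{\{p>1\}}\frac{|u|^p\,\E[|Y_1|^{2p}]}{n^{p-1}}+\E[|Y_1|^{2p}]^{1/2}.
\]
By (A1), $A$ is finite exactly when $\phi_X''\phi_\eps$ is integrable. For the target density we use one more condition.
\begin{itemize}
\item[(A4)] There is a constant $C_X$ such that $|\phi_X(u)|\le C_X|\phi_X(v)|$ whenever $0\le v\le u$.
\end{itemize}

\begin{theorem}\label{thm:X}
Suppose that (A1)--(A3) hold, that $\phi_X''\phi_\eps$ is integrable, and that $\E[|Y_1|^{2p}]<\infty$ for a real number $p\ge1$. There is a constant $C$, depending only on $p$, such that for all $n\ge1$ and $u\in\R$,
\begin{equation}\label{eq:point}
\E\big[|\hat\phi_X(u)-\phi_X(u)|^2\big]\le C\,G_1(u)|\phi_X(u)|^2V_Y(u)+C\,G_p(u)V_Y(u)^p .
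\end{equation}
If (A4) holds as well, then for all $h>0$,
\begin{equation}\label{eq:mise}
\begin{split}
\E\big[\|f_X-\hat f_{X,h}\|_{L^2}^2\big]\le{}&2\|f_X-K_h*f_X\|_{L^2}^2\\
&+C\,C_X^2\,G_1(1/h)\inth V_\eps(u)\dd u+C\,G_p(1/h)\inth V_Y(u)^p\dd u .
\end{split}
\end{equation}
\end{theorem}

For the error density, (A4) is replaced by its counterpart.
\begin{itemize}
\item[(A5)] There is a constant $C_\eps$ such that $|\phi_\eps(u)|\le C_\eps|\phi_\eps(v)|$ whenever $0\le v\le u$.
\end{itemize}

\begin{theorem}\label{thm:eps}
Suppose that (A1)--(A3) and (A5) hold and that $\E[|Y_1|^{4q}]<\infty$ for a real number $q\ge1$. Then, with $C$ depending only on $q$ and each $G_r$ evaluated at $1/h$,
\begin{multline*}
\E\big[\|f_\eps-\hat f_{\eps,h}\|_{L^2}^2\big]\le 2\|f_\eps-K_h*f_\eps\|_{L^2}^2\\
+C\inth\Big[C_\eps^2\,V_X\big(G_1+G_q\,n|\phi_X|^2V_Y^{q-1}\big)+G_{2q}^{1/2}\,V_Y^q+\frac1{n^2|\phi_X|^4}\Big]\dd u .
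\end{multline*}
\end{theorem}

\noindent\textbf{Discussion.}
We refer throughout to the arXiv version of \cite{CK}. Inequality \eqref{eq:mise} is their main result, Theorem 3.1, with two small gains: $p$ need not be an integer, and $G_p(u)$ is their $G(X,\eps,p,u)$ with the term $\|\phi_X'\phi_\eps\|_{L^2}^2$ deleted.

Two points in their statement need correcting. First, the support condition is printed for $K$, whereas their proof uses $|\Fourier K|\le1_{[-1,1]}$. For any other kernel, one can integrate \eqref{eq:point} against $|\Fourier K(hu)|^2$. Second, they print $C_X$ in place of $C_X^2$, although (A4) is applied to squared moduli. For $p=1$ this makes no difference, because $V_\eps$ can then be avoided by using $|\phi_X|\le1$ in \eqref{eq:point}. For $p\ge2$ the bound with the first power is false, as Proposition \ref{prop:ex} shows. No rate of convergence is affected.

Theorem \ref{thm:eps} corresponds to their Theorem 3.2. One of their five variance terms has disappeared, two others have gained a factor $|\phi_X(u)|^4$ under the integral, and (A4) is not required. Their statement has $C_\eps$ for $C_\eps^2$ and no factor $2$ before the squared bias, but their proof yields both constants as written here. For the sinc kernel, orthogonality removes the factor $2$.

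\subsection{Rates of convergence}
The rates that follow from the original bounds also follow from the above. As an illustration, take the sinc kernel and $p,q\ge2$. In addition to the hypotheses of the theorems, let $A<\infty$, $\phi_X'/\phi_X\in L^2$, and $|\phi_S(u)|\asymp(1+|u|)^{-\beta_S}$ with $\beta_S>1/2$ for $S=X,\eps$. Put $b=2\beta_X+2\beta_\eps+1$. For $1\le 1/h\le\sqrt n$, the factors $G_r$ that occur are bounded and $V_Y(1/h)\asymp h^{-b}/n$. The bandwidths $h=n^{-1/d_X}$ and $h=n^{-1/d_\eps}$ give risks
\[
O\big(n^{-(2\beta_X-1)/d_X}\big),\quad d_X=b+\frac{2\beta_X}{p},
\qquad\text{and}\qquad
O\big(n^{-(2\beta_\eps-1)/d_\eps}\big),\quad d_\eps=b+\frac{2\beta_\eps+1}{q-1},
\]
for $f_X$ and $f_\eps$ respectively. The first is the rate of Comte and Kappus. In the second, their denominator has the additional summand $4\beta_X/(q-1)$.

\subsubsection*{Comparison to the earlier proof}
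We keep from Comte and Kappus the expansion of the error on the logarithmic scale, the use of the projection $\Pi$, and Rosenthal's inequality. Inequality \eqref{eq:recip} below is a samplewise form of the computation behind the lemma of \cite{N97} and their Lemma 5.1. Bounding a variance by the supremum of a density and Plancherel's identity is standard in deconvolution; see \cite{Fan}. What we add is the single majorant $W$, which absorbs the first and second order errors together. The table lists the steps that this proof removes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.19\textwidth}||p{0.43\textwidth}|p{0.24\textwidth}|}
\hline
Object & Comte and Kappus & This paper\\ \hline\hline
$1/\tilde\phi_Y$ & Moment bounds in two regimes (Lemma 5.1) & Inequality \eqref{eq:recip}\\ \hline
Logarithmic error & Moments of orders $2p$, $2p$ and $p$, combined over six events into two truncated moment bounds (Lemma 5.2) & The moment $\E[W^p]$\\ \hline
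Linear term & Double integral of covariances, with Lemma 6.1 & Plancherel's identity\\ \hline
$1/\tilde\phi_X$ & Further moment bounds (Lemma 5.3) & The same variable $W$\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs.}
\end{table}

\section{Proofs}
The letter $C$ denotes constants that depend only on $p$, or on $q$ in Section \ref{sec:eps}. We use the inequality of \cite{Ros}, whose proof is recalled in the Appendix. If $\xi_1,\dots,\xi_n$ are independent copies of a complex random variable $\xi$ with $\E[|\xi|^{2p}]<\infty$, where $p\ge1$, then
\begin{equation}\label{eq:ros}
\E\Big[\Big|\frac1{\sqrt n}\sum_{j=1}^n(\xi_j-\E[\xi])\Big|^{2p}\Big]
\le C\Big(\E[|\xi|^2]^p+1_{\{p>1\}}\frac{\E[|\xi|^{2p}]}{n^{p-1}}\Big).
\end{equation}
In particular, the left side is at most $C\,\E[|\xi|^{2p}]$.

\subsection{Proof of Theorem \ref{thm:X}}\label{sec:main}
Changing the sign of $u$ conjugates the characteristic functions and their estimators, so we fix $u\ge0$. We abbreviate $V=V_Y(u)$, $\Lambda=\Lambda(u)$ and $G_p=G_p(u)$. Define the random functions
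\[
B(z)=1+\sqrt n\,|\hat\phi_Y(z)-\phi_Y(z)|,\qquad Z(z)=\sqrt n\,|\hat a(z)-a(z)|,
\]
and the random variables
\[
\Delta=\int_0^u\Big(\frac{\hat a}{\tilde\phi_Y}-\frac a{\phi_Y}\Big)\dd z,\qquad
L=\int_0^u\frac{\hat a-a}{\phi_Y}\dd z,\qquad
W=|L|^2+\int_0^u\frac{(\Lambda+Z)B^4}{n|\phi_Y|^2}\dd z .
\]
By \eqref{eq:kot}, $\hat\phi_X(u)=\Pi(\phi_X(u)e^\Delta)$. The first lemma involves no probability.

\begin{lemma}\label{lem:det}
If $W\le1$, then $|\Delta|\le3\sqrt W$ and $|\hat\phi_X(u)-\phi_X(u)|\le20\,|\phi_X(u)|\sqrt W$.
\end{lemma}
\begin{proof}
By \eqref{eq:T}, $|\tilde\phi_Y-\phi_Y|\le B/\sqrt n$ and $|\phi_Y|\le|\hat\phi_Y|+(B-1)/\sqrt n\le B|\tilde\phi_Y|$. Therefore
\begin{equation}\label{eq:recip}
\Big|\frac1{\tilde\phi_Y}-\frac1{\phi_Y}\Big|\le\frac{B^2}{\sqrt n\,|\phi_Y|^2}.
\end{equation}
Now $\Delta-L=\int_0^u\hat a\,(1/\tilde\phi_Y-1/\phi_Y)\dd z$ and $|\hat a|\le|a|+Z/\sqrt n$, so
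\[
|\Delta|\le|L|+\int_0^u\Big|\frac a{\phi_Y}\Big|\,\frac{B^2}{\sqrt n\,|\phi_Y|}\dd z+\int_0^u\frac{ZB^2}{n|\phi_Y|^2}\dd z\le\sqrt W+\sqrt W+W\le3\sqrt W .
\]
We used the Cauchy--Schwarz inequality with $\int_0^u|a/\phi_Y|^2\dd z=\Lambda$ for the first integral, and $B\ge1$ for the second. By convexity, $|e^\Delta-1|\le e^{3\sqrt W}-1\le(e^3-1)\sqrt W\le20\sqrt W$. The second claim follows because $\Pi$ is $1$-Lipschitz and fixes $\phi_X(u)$.
\end{proof}

\begin{lemma}\label{lem:mom}
If $p\ge1$ and $G_p<\infty$, then $\E[W^p]\le C\,G_pV^p$.
\end{lemma}
\begin{proof}
By \eqref{eq:ros}, $\E[B(z)^{8p}]\le C$ and $\E[Z(z)^{2p}]\le C\,\E[|Y_1|^{2p}]$. The Cauchy--Schwarz inequality gives $\E[(\Lambda+Z(z))^pB(z)^{4p}]\le CG_p$ for every $z$. The weight $1/(n|\phi_Y|^2)$ has mass $V$ on $[0,u]$. By Minkowski's inequality, the integral in $W$ thus has $p$-th moment at most $CG_pV^p$.

The variable $L$ is the centered mean of $n$ independent copies of
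\[
\xi=iY_1\,g(Y_2),\qquad\text{where}\quad g(y)=\int_0^u\frac{e^{izy}}{\phi_Y(z)}\dd z .
\]
We have $\|g\|_{L^2}^2=2\pi nV$ by Plancherel's identity and $|g|^2\le unV$ by the Cauchy--Schwarz inequality. The finite measure $\mu(D)=\E[Y_1^2\,1_{\{Y_2\in D\}}]$ has Fourier transform
\[
\E[(X+\eps_1)^2e^{iz(X+\eps_2)}]=\big(\E[\eps^2]\phi_X(z)-\phi_X''(z)\big)\phi_\eps(z).
\]
By Fourier inversion, $\mu$ has a density bounded by $A/(2\pi)$. Hence
\[
\E[|\xi|^2]=\int|g|^2\dd\mu\le AnV,\qquad \E[|\xi|^{2p}]\le\E[|Y_1|^{2p}]\,(unV)^p,
\]
and \eqref{eq:ros} gives $\E[|L|^{2p}]\le CG_pV^p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:X}}]
Inequality \eqref{eq:key} holds by Lemma \ref{lem:det} if $W\le1$, and because $|\hat\phi_X-\phi_X|\le2$ if $W>1$. Taking expectations and applying Lemma \ref{lem:mom} with the exponents $1$ and $p$ proves \eqref{eq:point}. By Plancherel's identity,
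\begin{equation}\label{eq:planch}
\|f_X-\hat f_{X,h}\|_{L^2}^2\le2\|f_X-K_h*f_X\|_{L^2}^2+\frac1\pi\inth|\hat\phi_X(u)-\phi_X(u)|^2\dd u .
\end{equation}
Under (A4), $|\phi_X(u)|^2V_Y(u)\le C_X^2V_\eps(u)$. Since $G_1(u)$ and $G_p(u)$ are nondecreasing in $|u|$, \eqref{eq:mise} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eps}}\label{sec:eps}
We may assume $A<\infty$, since otherwise the bound is infinite. We keep the notation above and evaluate all functions at the fixed point $u\ge0$.

If $W\le1$, then $|\Delta|\le3$, so $|\tilde\phi_X|\ge|\hat\phi_X|\ge e^{-3}|\phi_X|$. Also $|\tilde\phi_X-\hat\phi_X|\le1/(n|\hat\phi_X|)$ by \eqref{eq:T}. With Lemma \ref{lem:det}, we obtain
\[
|\hat\phi_\eps-\phi_\eps|=\frac{|\hat\phi_Y-\phi_Y+\phi_\eps(\phi_X-\tilde\phi_X)|}{|\tilde\phi_X|}
\le C\Big(\frac{|\hat\phi_Y-\phi_Y|}{|\phi_X|}+|\phi_\eps|\sqrt W+\frac1{n|\phi_X|^2}\Big).
\]
If $W>1$, then $|\hat\phi_\eps-\phi_\eps|\le\sqrt n|\hat\phi_Y|+1\le(\sqrt n|\phi_Y|+B)W^{q/2}$. We square these bounds and take expectations. Lemma \ref{lem:mom} and $\E[B^2W^q]\le C\,\E[W^{2q}]^{1/2}$ yield
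\[
\E\big[|\hat\phi_\eps-\phi_\eps|^2\big]\le C\Big(\frac{1-|\phi_Y|^2}{n|\phi_X|^2}
+|\phi_\eps|^2V\big(G_1+G_q\,n|\phi_X|^2V^{q-1}\big)+G_{2q}^{1/2}V^q+\frac1{n^2|\phi_X|^4}\Big).
\]
By (A5), $|\phi_\eps|^2V\le C_\eps^2V_X$, and $C_\eps\ge1$. It remains to absorb the first term. From $1/\phi_X(u)=1-\int_0^u\phi_X'/\phi_X^2\dd z$ and the Cauchy--Schwarz inequality, $|\phi_X|^{-2}\le2+2n\Lambda V_X$. Moreover, $1-|\phi_Y|^2\le2|1-\phi_Y|\le2u\,\E[|Y_1|]$ and $u\le nV_X$. Thus
\[
\frac{1-|\phi_Y|^2}{n|\phi_X|^2}\le\big(4\,\E[|Y_1|]+2\Lambda\big)V_X\le4G_1V_X .
\]
The analogue of \eqref{eq:planch} for $f_\eps$ finishes the proof. \qed

\section{Appendix}
\subsection{Rosenthal's inequality}
The following argument for \eqref{eq:ros} is well known. For $p=1$ the claim is the formula for the variance of a sum, so let $r=2p>2$. We may assume $\E[\xi]=0$, since centering does not increase $\E[|\xi|^2]$ and multiplies $\E[|\xi|^r]$ by at most $2^r$. Taylor's formula in the plane gives
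\[
|x+y|^r\le|x|^r+r|x|^{r-2}\operatorname{Re}(\bar xy)+C\big(|x|^{r-2}|y|^2+|y|^r\big),\qquad x,y\in\mathbb C .
\]
Put $S_k=\xi_1+\dots+\xi_k$ and $t^r=\max_{k\le n}\E[|S_k|^r]$. For $x=S_{k-1}$ and $y=\xi_k$, the linear term has mean zero. Summing over $k$ and using independence and Jensen's inequality, we get
\[
t^r\le Cn\big(t^{r-2}\,\E[|\xi|^2]+\E[|\xi|^r]\big).
\]
So $t^2\le2Cn\,\E[|\xi|^2]$ or $t^r\le2Cn\,\E[|\xi|^r]$, and \eqref{eq:ros} holds in both cases.

\subsection{The dependence on $C_X$}
This subsection only justifies the correction made in Section 3. The proofs of the theorems do not use it.

\begin{proposition}\label{prop:ex}
Let $p\ge2$. If $C_X^2$ is replaced by $C_X$, then \eqref{eq:mise} does not hold with any constant $C$ depending only on $p$. This remains so if $\|\phi_X'\phi_\eps\|_{L^2}^2$ is added to $A$.
\end{proposition}
\begin{proof}
Let $s\to\infty$, $\delta=e^{-s^2/8}$ and $n=\lceil\delta^{-3}\rceil$. The letter $c$ denotes positive absolute constants. Take the sinc kernel, $1/h=3/2$, $\eps\sim\mathcal N(0,1)$, and $f_X(x)$ proportional to $(1+\cos x)e^{-x^2/(2s^2)}$. Then
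\[
\phi_X(z)=\frac{\gamma(z)+\frac12\gamma(z-1)+\frac12\gamma(z+1)}{1+\gamma(1)},\qquad\gamma(z)=e^{-s^2z^2/2}.
\]
On $I=[-3/2,3/2]$ we have $\phi_X\ge\delta/4$, $\phi_Y\ge c\delta$ and $|\phi_X'/\phi_X|\le3s^2$. As $\phi_X$ decreases on $[1,\infty)$, (A4) holds with $C_X=4/\delta$. Both $A$ and $\|\phi_X'\phi_\eps\|_{L^2}^2$ are $O(s^2)$, and $\E[|Y_1|^{2p}]=O(s^{2p})$. So $G_1$ and $G_p$ are $O(s^{4p})$ on $I$, while $V_\eps=O(\delta^3)$ and $V_Y=O(\delta)$ there. The squared bias is $\pi^{-1}\int_{3/2}^\infty\phi_X^2\dd z=O(\delta^2)$. The proposed bound is therefore $O(s^{4p}\delta^2)$. We show that the risk is at least $c\,\delta^{4/3}/s$, which is of larger order.

Let $u\in[1,1+1/s]$, so that $1/4\le\phi_X(u)\le3/4$ for large $s$. All limits below are uniform in $u$. Conditionally on all $X_j$ and $\eps_{j,2}$, the variable $\Delta$ is a constant plus
\[
\frac in\sum_{j=1}^n\eps_{j,1}\,\tilde g(Y_{j,2}),\qquad\tilde g(y)=\int_0^u\frac{e^{izy}}{\tilde\phi_Y(z)}\dd z .
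\]
It is thus conditionally Gaussian in the plane, with total variance $\tau^2=n^{-2}\sum_j|\tilde g(Y_{j,2})|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tau}
\sqrt n\,\tau\ge\Big|\frac1n\sum_{j=1}^n\tilde g(Y_{j,2})e^{-iY_{j,2}/2}\Big|
=\Big|\int_0^u\frac{\hat\phi_Y(z-1/2)}{\tilde\phi_Y(z)}\dd z\Big| .
\end{equation}
Next,
\[
\E\Big[\sup_I|\hat\phi_Y-\phi_Y|\Big]\le\int_I\E\big[|\hat\phi_Y'-\phi_Y'|\big]\dd z=O(s/\sqrt n)=o(\delta).
\]
Hence $\hat\phi_Y/\phi_Y$ and $\tilde\phi_Y/\phi_Y$ tend to $1$ in probability, uniformly on $I$. With probability tending to one, the integrand in \eqref{eq:tau} therefore has real part at least $\phi_Y(z-1/2)/(2\phi_Y(z))$ throughout $[0,u]$. This ratio is positive, and it is at least $c/\delta$ when $|z-1/2|\le s^{-2}$. On that event, $\tau\ge c\,s^{-2}\delta^{1/2}$.

The real or the imaginary part of $\Delta$ has conditional variance at least $\tau^2/2$. So the conditional probability of $|\Delta|\le\delta^{2/3}$ is at most $2\delta^{2/3}/\tau$, and $\PP(|\Delta|\le\delta^{2/3})\to0$. Lemmas \ref{lem:det} and \ref{lem:mom} give $\PP(|\Delta|>1)\le\PP(W>1/9)=O(s^4\delta)\to0$.

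Suppose now that $\delta^{2/3}\le|\Delta|\le1$. Then $|e^\Delta-1|\ge(3-e)|\Delta|\ge\delta^{2/3}/4$. Either $\hat\phi_X(u)=\phi_X(u)e^\Delta$ or $|\hat\phi_X(u)|=1$, and in both cases $|\hat\phi_X(u)-\phi_X(u)|\ge\delta^{2/3}/16$. Squaring, taking expectations and integrating over $u\in[1,1+1/s]$ gives the required lower bound, by Plancherel's identity.
\end{proof}

\end{document}
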